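\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\dot{\mathcal{M}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}

\begin{document}

\title{A short elliptic proof that Leray's backward self-similar profiles in Morrey spaces vanish}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the profile $U$ of a backward self-similar solution to the 3D Navier-Stokes equations is zero if it lies in $\M^{q,1}(\R^3)$ with $3/2<q<\infty$. This range contains both theorems of Jiu-Wang-Wei \cite{JWW}. The proof applies one elementary trace inequality twice, first to the velocity and then to the head pressure. It uses no $\varepsilon$-regularity theory and no earlier Liouville theorem for the Navier-Stokes equations. The same argument shows that $U$ is constant if its Morrey norm on the unit ball centered at $y$ is $o(|y|)$, and this rate is optimal.
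\end{abstract}

\noindent{\bf MSC(2020):}\quad 35Q30, 35B53, 76D05\\
{\bf Keywords:} Navier-Stokes equations; self-similar solutions; Morrey spaces; head pressure

\section{Introduction}

The velocity $u$ and the pressure $\pi$ of a viscous incompressible fluid in $\R^3$ obey the Navier-Stokes equations
\begin{equation}\label{NS}
u_t-\Delta u+u\cdot\nabla u+\nabla\pi=0,\qquad \Div u=0.
\end{equation}
Leray \cite{Leray} proposed to look for solutions that blow up at a time $T$ and have the form
$$
u(x,t)=\lambda U(\lambda x),\qquad \pi(x,t)=\lambda^2\Pi(\lambda x),\qquad \lambda=[2a(T-t)]^{-1/2},\quad a>0.
$$
Such a pair solves \eqref{NS} exactly when the profiles satisfy
\begin{equation}\label{SNS}
-\Delta U+aU+a(y\cdot\nabla)U+U\cdot\nabla U+\nabla\Pi=0,\qquad \Div U=0,\qquad y\in\R^3.
\end{equation}

Ne\v{c}as-R\r{u}\v{z}i\v{c}ka-\v{S}ver\'ak \cite{NRS} proved that $U\in L^3(\R^3)$ forces $U\equiv0$. Tsai \cite{Tsai} reached this conclusion for $U\in L^p(\R^3)$ with $3<p<\infty$, and also when $u$ has finite local energy up to the time $T$. He showed as well that bounded profiles are constant. Chae-Wolf \cite{CW} treated $L^{p,\infty}(\R^3)$ for $3/2<p<\infty$, and Guevara-Phuc \cite{GP} treated a family of Marcinkiewicz and Morrey spaces. Jiu-Wang-Wei \cite{JWW} then proved that $U\equiv 0$ under either of the conditions
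\begin{equation}\label{JWW}
U\in\M^{q,l}(\R^3),\quad 2<l\le q<\infty;\qquad\quad U\in\M^{q,1}(\R^3),\quad 3/2<q<6.
\end{equation}
Their proofs return to the evolution equations \eqref{NS}. They construct a global pressure by singular integrals and estimate the local energy by the Meyer-G\'erard-Oru inequality, with Wolf's local pressure projection in the second case. They conclude by Tsai's local energy theorem, which rests on the Caffarelli-Kohn-Nirenberg theory.

Recently, Zhang-Zhao \cite{ZZ} extended the second condition in \eqref{JWW} to all $3/2<q<\infty$. For $q<6$ they quote \cite{JWW}. For $q\ge6$ they combine the Caccioppoli inequality of \cite{JWW} with an $\varepsilon$-regularity theorem of Kwon and Tsai's theorem on bounded profiles. They also have results for $q\le3/2$, a range not considered here.

Our purpose is to prove the result for all $q>3/2$ directly from \eqref{SNS}.

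\begin{theorem}\label{the1.1}
Suppose that $3/2<q<\infty$. The only weak solution $U\in W^{1,2}_{\rm loc}(\R^3)$ of \eqref{SNS} that belongs to $\M^{q,1}(\R^3)$ is $U\equiv0$.
\end{theorem}

\begin{remark}
H\"older's inequality gives $\M^{q,l}(\R^3)\subset\M^{q,1}(\R^3)$ for $1\le l\le q$. Hence Theorem \ref{the1.1} covers both cases of \eqref{JWW}, that is, \cite[Theorems 1.1 and 1.2]{JWW}. It is equivalent to \cite[Theorem 1.1(ii)]{ZZ}.
\end{remark}

The proof sees only balls of radius at most one, and it tolerates growth at infinity. We therefore obtain Theorem \ref{the1.1} from the following stronger statement, which we have not found in the literature.

\begin{theorem}\label{the1.2}
Suppose that $3/2<q<\infty$ and that a weak solution $U\in W^{1,2}_{\rm loc}(\R^3)$ of \eqref{SNS} satisfies
\begin{equation}\label{cond}
\mu(z):=\sup_{0<r\le1}r^{\frac3q-3}\int_{B_z(r)}|U|\,dy=o(|z|)\quad\text{as }|z|\to\infty.
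\end{equation}
Then $U$ is constant.
\end{theorem}

\begin{remark}
Condition \eqref{cond} holds if $\|U\|_{L^q(B_z(1))}=o(|z|)$. Thus Theorem \ref{the1.2} includes Tsai's theorem on bounded profiles and \cite[Theorem 1.2]{CW}. One cannot replace $o(|z|)$ by $O(|z|)$. Indeed, for every symmetric trace-free matrix $A$, the well-known potential flow $U=Ay$, $\Pi=-\frac12|U|^2-ay\cdot U$ solves \eqref{SNS}.
\end{remark}

As in \cite{NRS,Tsai}, we aim to show that the head pressure $H=\Pi+\frac12|U|^2+ay\cdot U$ is constant, using the identity
$$
-\Delta H+(U+ay)\cdot\nabla H=-|\curl U|^2.
$$
Those papers compare $H$ with a barrier. This requires pointwise bounds on $U$ and $H$, and obtaining such bounds is the role of $\varepsilon$-regularity in the works above. We replace the barrier by a weighted energy estimate in the style of Agmon \cite{Agmon}, for which integral bounds suffice. There are two steps, and both rest on a trace inequality for $\int|U||f|^2$.

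In the first step we take $f=U$. This absorbs the cubic term in the local energy identity and shows that $U$ and $H$ grow at most polynomially in an integral sense. The absorption follows the pattern of the Caccioppoli inequalities in \cite{CW,JWW,ZZ}, but any polynomial rate will do.

In the second step we take for $f$ a cut-off of $|y|^{-m}(H-h)_+$, where $h$ is the maximum of $H$ on a large ball. The drift $ay$ produces the damping term $am\int f^2$, and the trace inequality absorbs the drift $U$. It follows that $H\le h$ everywhere, so $H$ is constant by the strong maximum principle. A different weighted estimate for $H$, based on the kernel of the adjoint operator, was introduced by Pineau-Vicol \cite{PV} for profiles with $|U|\le C/(1+|y|)$.

Section 2 fixes the notation, states the three textbook facts we use, and proves the trace inequality. Section 3 proves Theorem \ref{the1.2}, and Section 4 deduces Theorem \ref{the1.1}.

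\section{Function spaces and some known facts}

\subsection{Function spaces}

We write $B_z(r)$ for the ball with center $z$ and radius $r$, and set $B(r)=B_0(r)$. Cubes have sides parallel to the axes, and $K(r)=(-r,r)^3$. The mean of $f$ over $K(r)$ is $\overline f_r$. For $1\le l\le q<\infty$, the Morrey space $\M^{q,l}(\R^3)$ is defined by the norm
$$
\|f\|_{\M^{q,l}(\R^3)}=\sup_{z\in\R^3,\ r>0}r^{\frac3q-\frac3l}\|f\|_{L^l(B_z(r))}.
$$

\subsection{Weak solutions and classical facts}

\begin{definition}
A weak solution of \eqref{SNS} is a field $U\in W^{1,2}_{\rm loc}(\R^3)$ with $\Div U=0$ such that
$$
\int_{\R^3}\Big(\nabla U:\nabla\varphi+\big[aU+(U+ay)\cdot\nabla U\big]\cdot\varphi\Big)dy=0
$$
for every $\varphi\in C_0^\infty(\R^3;\R^3)$ with $\Div\varphi=0$.
\end{definition}

Besides the Poincar\'e and Sobolev inequalities and basic properties of harmonic functions, we use the following facts.

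\begin{enumerate}
\item[(F1)] \emph{Smoothness.} A weak solution $U$ is smooth, and \eqref{SNS} holds classically with a smooth $\Pi$. This is the usual bootstrap of the interior Stokes estimates \cite[Chapter IV]{Galdi}, starting from $U\cdot\nabla U\in L^{3/2}_{\rm loc}$; see also \cite{NRS,Tsai}.

\item[(F2)] \emph{The divergence equation} (Bogovski\u{\i}; see \cite[Section III.3]{Galdi}). If $K$ is a cube, $1<s<\infty$, and $\psi\in L^s(K)$ has mean zero, then $\psi=\Div\varphi$ for some $\varphi\in W^{1,s}_0(K)$ with $\|\nabla\varphi\|_{L^s(K)}\le C\|\psi\|_{L^s(K)}$. By scaling, $C$ depends only on $s$.

\item[(F3)] \emph{The strong maximum principle} \cite[Theorem 3.5]{GT}. If $b$ is locally bounded, $H\in C^2(\R^3)$ satisfies $-\Delta H+b\cdot\nabla H\le0$, and $H$ attains its supremum, then $H$ is constant.
\end{enumerate}

\subsection{A trace inequality}

The next lemma is an easy subcritical case of the trace inequalities that go back to Adams \cite{Adams}. We include a proof.

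\begin{lemma}\label{trace}
Let $0<\gamma<2$, and let a cube $K$ be divided into equal cubes of side $\ell\le1$. Suppose that $V\ge0$ satisfies
\begin{equation}\label{V}
\int_QV\le Ms^{3-\gamma}\quad\text{for every cube $Q\subset K$ of side $s\le1$.}
\end{equation}
For a Lipschitz function or vector field $f$ on $K$, let $f_0$ be the step function equal on each cube of the division to the mean of $f$ over that cube. Then
\begin{equation}\label{tr}
\int_KV|f|^2\le C_\gamma M\ell^{2-\gamma}\int_K|\nabla f|^2+2M\ell^{-\gamma}\int_K|f_0|^2.
\end{equation}
\end{lemma}

\begin{proof}
Subdivide dyadically, and let $f_j$ be the step function of the means of $f$ over the cubes of side $\ell_j=2^{-j}\ell$. If $g$ is constant on each of these cubes, \eqref{V} gives $\int_KV|g|^2\le M\ell_j^{-\gamma}\int_K|g|^2$. The difference $f_{j+1}-f_j$ consists of the means of $f-f_j$ over the cubes of side $\ell_{j+1}$. So the Jensen and Poincar\'e inequalities give
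$$
\int_KV|f_{j+1}-f_j|^2\le M\ell_{j+1}^{-\gamma}\int_K|f-f_j|^2\le CM\ell_j^{2-\gamma}\int_K|\nabla f|^2.
$$
Now write $f=f_0+\sum_{j\ge0}(f_{j+1}-f_j)$ and apply the triangle inequality in $L^2(K;V\,dy)$. The resulting geometric series converges because $\gamma<2$.
\end{proof}

\section{Proof of Theorem \ref{the1.2}}

Throughout this section, $U$ is as in Theorem \ref{the1.2}, and $\Pi$ is the pressure from (F1), normalized by $\overline\Pi_1=0$. Put
$$
\gamma=3/q\in(0,2),\qquad b=U+ay,\qquad H=\Pi+\tfrac12|U|^2+ay\cdot U.
$$
Then $\Div b=3a$, and \eqref{SNS} reads
\begin{equation}\label{eq}
-\Delta U+aU+b\cdot\nabla U+\nabla\Pi=0.
\end{equation}
Constants $C$ may depend on $a$, $q$ and $U$, but not on the parameters $R$, $r$, $\rho$, $\varepsilon$ below.

A cube $Q$ with center $z$ and side $s\le1$ lies in $B_z(s)$, so
\begin{equation}\label{cube}
\int_Q|U|\le\mu(z)s^{3-\gamma}.
\end{equation}
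Since $U$ is smooth, $\mu$ is locally bounded. By \eqref{cond}, therefore, $\mu(z)\le C(1+|z|)$ for all $z$.

\subsection{The estimate of the pressure}

\begin{lemma}\label{pressure}
For $p\in\{3/2,2\}$ and $\rho\ge1$,
\begin{equation}\label{p}
\|\Pi-\overline\Pi_\rho\|_{L^p(K(\rho))}\le C\big\||\nabla U|+|U|^2+\rho^2\big\|_{L^p(K(\rho))}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi\in L^{p'}(K(\rho))$ have mean zero and norm one, and take $\varphi$ from (F2). Then $\|\nabla\varphi\|_{L^{p'}}\le C$, and $\|\varphi\|_{L^{p'}}\le C\rho$ by Poincar\'e's inequality. Since $b\cdot\nabla U=\sum_j\partial_j(b_jU)-3aU$, testing \eqref{eq} with $\varphi$ gives
$$
\int_{K(\rho)}\Pi\psi=\int_{K(\rho)}\Big(\nabla U:\nabla\varphi-U\cdot(b\cdot\nabla)\varphi-2aU\cdot\varphi\Big)
\le C\big\||\nabla U|+|U|^2+\rho|U|\big\|_{L^p(K(\rho))}.
$$
Use $\rho|U|\le|U|^2+\rho^2$ and take the supremum over $\psi$.
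\end{proof}

\subsection{Energy bounds}

\begin{prop}\label{growth}
There is $N\ge2$ such that
\begin{equation}\label{poly}
\|b\|_{L^3(K(R))}+\|H\|_{L^2(K(R))}\le CR^N\quad\text{for all }R\ge1.
\end{equation}
\end{prop}

\begin{proof}
Set
$$
E(r)=\int_{K(r)}|\nabla U|^2,\qquad G(r)=\int_{K(r)}\big(|\nabla U|^{3/2}+|U|^3+r^3\big).
$$
Let $R\le r<\rho\le R+1$ and $\delta=\rho-r$. Choose $\phi\in C_0^\infty(K(\rho))$ with $\phi\ge 0$, $\phi=1$ on $K(r)$, and $|\nabla^i\phi|\le C\delta^{-i}$ for $i=0,1,2$. Testing \eqref{eq} with $2U\phi$ gives
$$
2\int|\nabla U|^2\phi=\int|U|^2(\Delta\phi+a\phi+b\cdot\nabla\phi)+2\int(\Pi-\overline\Pi_\rho)\,U\cdot\nabla\phi.
$$
By Young's inequality and \eqref{p} with $p=3/2$,
\begin{equation}\label{EG}
E(r)\le C\delta^{-2}\int_{K(\rho)}\big(|U|^3+\rho^3+|\Pi-\overline\Pi_\rho|^{3/2}\big)\le C\delta^{-2}G(\rho).
\end{equation}

Next we bound $G$ by $E$. By \eqref{cube}, $V=|U|$ satisfies \eqref{V} on $K(\rho)$ with $M=CR$. Apply Lemma \ref{trace} with $f=U$. Since $|f_0|\le M\ell^{-\gamma}$, we get
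$$
\int_{K(\rho)}|U|^3\le CR\,\ell^{2-\gamma}E(\rho)+CR^6\ell^{-3\gamma}
$$
whenever $\ell\le1$ and $2\rho/\ell$ is an integer. Given $0<\varepsilon\le1$, choose such an $\ell$ within a factor two of $(\varepsilon/R)^{1/(2-\gamma)}$. Using also $|\nabla U|^{3/2}\le\varepsilon|\nabla U|^2+\varepsilon^{-3}$, we find
\begin{equation}\label{GE}
G(\rho)\le C\varepsilon E(\rho)+C(R/\varepsilon)^k,\qquad k=6+\frac{3\gamma}{2-\gamma}.
\end{equation}

Let $\theta=2^{-2k-3}$. Insert \eqref{GE} into \eqref{EG}, with $\varepsilon$ a small fixed multiple of $\delta^2$, to obtain
$$
E(r)\le\theta E(\rho)+C(\rho-r)^{-2k-2}R^k.
$$
We iterate in the standard way (cf.\ \cite[Lemma V.3.1]{Giaquinta}) along the radii $R+1-2^{-j}$, $j\geq0$. For every $n$,
$$
E(R)\le\theta^nE(R+1)+CR^k\sum_{j=0}^{n-1}\theta^j2^{(2k+2)j}\le\theta^nE(R+1)+CR^k.
$$
Letting $n\to\infty$ gives $E(R)\le CR^k$. Then \eqref{GE} with $\varepsilon=1$ gives $\int_{K(R)}|U|^3\le CR^k$.

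By the Sobolev and H\"older inequalities, $\|U\|_{L^s(K(R))}$ grows at most polynomially in $R$ for each $s\le6$. By \eqref{p} with $p=2$, so does $\|\Pi-\overline\Pi_R\|_{L^2(K(R))}$. This norm also bounds $|\overline\Pi_R|$, because $\overline\Pi_1=0$. The estimate \eqref{poly} now follows from the definitions of $b$ and $H$.
\end{proof}

\subsection{The head pressure}

We first recall the identity of \cite{NRS}. With $\Omega=\curl U=\curl b$, equation \eqref{eq} can be written as
$$
\curl\Omega+\Omega\times b+\nabla H=0.
$$
Its scalar product with $b$ gives $b\cdot\nabla H=-b\cdot\curl\Omega$, and its divergence gives $\Delta H=|\Omega|^2-b\cdot\curl\Omega$. Hence
\begin{equation}\label{head}
-\Delta H+b\cdot\nabla H=-|\Omega|^2\le0.
\end{equation}

\begin{prop}\label{max}
The function $H$ attains its supremum over $\R^3$.
\end{prop}

\begin{proof}
Fix $m>2N$ with $am\ge\frac32a+3$. For $R_0\ge\max\{3,2m\}$, let $V=|U|/|y|$ on $\{|y|>R_0\}$ and $V=0$ elsewhere. If a cube with center $z$ and side at most one meets $\{|y|>R_0\}$, then $|z|\ge R_0-1$, and $|y|\ge|z|/2$ on the cube. By \eqref{cube}, $V$ satisfies \eqref{V} with
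$$
M=2\sup_{|z|\ge R_0-1}\mu(z)/|z|,
$$
which tends to zero as $R_0\to\infty$ by \eqref{cond}. Apply Lemma \ref{trace} on large cubes with $\ell=1$, noting that $\|f_0\|_{L^2}\le\|f\|_{L^2}$. We can thus fix $R_0$ so large that
\begin{equation}\label{small}
m\int V f^2\le\frac12\int\big(|\nabla f|^2+f^2\big)\quad\text{for all compactly supported Lipschitz }f.
\end{equation}

Let $h$ be the maximum of $H$ on $\overline{B(R_0)}$, and put $w=(H-h)_+$. This function is locally Lipschitz and vanishes on $B(R_0)$. We show that $w\equiv0$.

For $R\ge1$, choose $\chi\in C_0^\infty(K(2R))$ with $\chi=1$ on $K(R)$ and $|\nabla\chi|\le C$. Put
$$
\phi=|y|^{-m}\chi,\qquad f=w\phi,\qquad g=w|y|^{-m}\nabla\chi,
\qquad\text{so that}\qquad w\nabla\phi=g-mf\frac{y}{|y|^2}.
$$
The singularity of $\phi$ is harmless, since $w=0$ near the origin. Test \eqref{head} with $w\phi^2\ge0$. Using $\nabla w\cdot\nabla(w\phi^2)=|\nabla f|^2-|w\nabla\phi|^2$ and $\Div b=3a$, we get
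$$
\int|\nabla f|^2\le\int\Big(|w\nabla\phi|^2+\frac{3a}2f^2+f\,b\cdot w\nabla\phi\Big).
$$
Wherever $w\ne0$ we have $|y|>R_0\ge2m$. Therefore
$$
|w\nabla\phi|^2\le f^2+2|g|^2,\qquad f\,b\cdot w\nabla\phi\le-amf^2+mVf^2+|f||b||g|.
$$
By the choice of $m$,
$$
\int\big(|\nabla f|^2+2f^2\big)\le m\int Vf^2+2\int|g|^2+\int|f||b||g|.
$$
The first term on the right is absorbed by \eqref{small}. For the last, the H\"older, Sobolev and Young inequalities give
$$
\int|f||b||g|\le\|f\|_{L^6}\|b\|_{L^3(K(2R))}\|g\|_{L^2}\le\frac12\int|\nabla f|^2+C\|b\|^2_{L^3(K(2R))}\int|g|^2.
$$
Since $g=0$ on $K(R)$ and $w\le|H|+|h|$, \eqref{poly} yields $\|g\|_{L^2}\le CR^{N-m}$. Altogether,
$$
\int_{K(R)}w^2|y|^{-2m}\le\int f^2\le C\big(1+\|b\|^2_{L^3(K(2R))}\big)\int|g|^2\le CR^{4N-2m}.
$$
The right side tends to zero as $R\to\infty$. Hence $w\equiv0$, that is, $H\le h$ on $\R^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the1.2}]
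By Proposition \ref{max} and (F3), $H$ is constant. Then \eqref{head} gives $\Omega=0$, so $\Delta U=-\curl\Omega=0$. The mean value property and \eqref{cond} give $|U(z)|\le C\mu(z)=o(|z|)$. A harmonic function of sublinear growth is constant.
\end{proof}

\section{Proof of Theorem \ref{the1.1}}

\begin{proof}
Since $\mu(z)\le\|U\|_{\M^{q,1}(\R^3)}$ for all $z$, Theorem \ref{the1.2} shows that $U$ is a constant vector $c$. For every $r>0$,
$$
|B(1)|\,|c|\,r^{3/q}=r^{\frac3q-3}\int_{B(r)}|U|\le\|U\|_{\M^{q,1}(\R^3)}.
$$
Letting $r\to\infty$ gives $c=0$.
\end{proof}

\end{document}
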